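\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\DeclareMathOperator{\universal}{universal}
\DeclareMathOperator{\KMS}{KMS}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bI}{\mathbb{I}}

\title{An Encoding Proof of Universal Optimality\\ for Planar Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex hull algorithm is universally optimal if, for every point set $P$, its running time on the worst ordering of $P$ is within a constant factor of the best possible. Afshani, Barbay, and Chan showed that the planar algorithm of Kirkpatrick, McQueen, and Seidel has this property among multilinear decision trees. Van der Hoog, Rotenberg, and Rutschmann showed it for arbitrary comparisons, provided that the output names an enclosing triangle for every internal point.

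We give a short proof of the latter theorem. From a run of any correct algorithm we build a description of its input array, by listing the cells either forwards or backwards. In one of the two directions, the triangles save a number of bits that is proportional, up to a linear term, to the running time of Kirkpatrick-McQueen-Seidel. The theorem follows because some array needs $\log n!$ bits.
\end{abstract}

\section{Introduction}

Computing the convex hull of $n$ points in the plane takes $\Theta(n\log n)$ time in the worst case, but many point sets are easier. For instance, $O(n\log k)$ time suffices when the hull has $k$ vertices~\cite{KS}. Afshani, Barbay, and Chan~\cite{ABC} proposed to judge an algorithm on each point set separately, leaving only the input order to the adversary. Let $\bI_P$ be the set of the $n!$ arrays that store a set $P$ of $n$ points, and let $\rho(A,I)$ be the running time of an algorithm $A$ on an array $I$. The quantity to minimise is then
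\[
\universal(A,P) := \max_{I\in\bI_P}\rho(A,I).
\]
An algorithm that minimises it up to a constant factor, for all $P$ at once, is \emph{universally optimal}.

The algorithm of Kirkpatrick and Seidel, with a pruning step due to McQueen~\cite{KS}, is universally optimal in two models. In~\cite{ABC}, its competitors may only use multilinear tests with a constant number of arguments. Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} allow any tests, but ask for a triangle of input points around each internal point. Their proof bounds the number of arrays that can share one list of triangles. It derives a partial order on $P$ from a quadrangle tree, defines ordered downdrafts on this order, and relates their number to the running time by induction. It then maps the arrays injectively to triples of an ordered downdraft, a corner assignment, and a hull list.

\paragraph{Contribution.}
We prove the theorem of~\cite{HRR}, in the same model, with one encoding argument. Suppose that a point $p$ survives $2j$ rounds of the recursion. Its subproblem consists of at most $n/4^j$ points and is cut out of $P$ by a halfplane, so it contains a corner of every triangle around $p$. A reader who already knows this corner needs only $j$ and the rank of $p$ in the subproblem to identify $p$. That takes about $\log n-j$ bits instead of $\log n$. The corner is stored either before or after $p$ in the array. Hence, by listing the array forwards or backwards, we collect half of all these savings.

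Giving up the other half is what makes the proof short. We never have to arrange that \emph{every} point comes after its corner, so we need no partial order, no downdrafts, and no recurrence for counting them. The same code also gives the lower bound for a random input order.

\section{Preliminaries}

We use the setting of~\cite{HRR}. Throughout, $P$ is a set of $n\ge3$ distinct points in the plane, no three on a line. Ties between $x$-coordinates are broken by $y$-coordinate. This amounts to a tiny shear, which preserves halfplanes and convex hulls, so we treat all $x$-coordinates as distinct. Logarithms have base~$2$.

\paragraph{The Convex Hull Problem.}
The input is an array $I\in\bI_P$. An index $i$ is a \emph{hull cell} if $I[i]$ is a vertex of the convex hull of $P$, and an \emph{internal cell} otherwise. The output has two parts:
\begin{itemize}
\item The \emph{hull list} gives the hull cells in clockwise order of their points, starting from the leftmost point.
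\item The \emph{witness list} has a triple $(a_i,b_i,c_i)$ for each cell $i$. If $i$ is internal, then $I[i]$ lies in the interior of the triangle with corners $I[a_i],I[b_i],I[c_i]$, its \emph{witness}. For a hull cell the triple is $(-1,-1,-1)$.
\end{itemize}

\paragraph{Algorithms and decision trees.}
Let $\cA$ be the set of comparison-based algorithms that produce both lists correctly on every input. For each $n$, an algorithm $A\in\cA$ has a binary decision tree. On input $I$ it follows a path of length at most $\rho(A,I)$ to a leaf that stores its output. We assume nothing about the tests at the inner nodes. Writing the witness list takes time $\rho(A,I)\ge n$.

\paragraph{Universal optimality.}
We call $A\in\cA$ universally optimal if there is a constant $c$ with $\universal(A,P)\le c\cdot\universal(A',P)$ for all $P$ and all $A'\in\cA$.

\paragraph{Prior work.}
The closest work is~\cite{HRR}. Besides the model and the theorem, we take from it the idea of naming, for each internal point, a witness corner that lies in the same subproblem. Charging the running time to the points that survive each round follows~\cite{ABC}. That paper also offers the encoding length of witnesses as intuition for its lower bound on maxima~\cite[Section~2.2]{ABC}, but proves the bound with an adversary. Encoding arguments are a standard technique, surveyed in~\cite{MMR}. Keeping the better of two directions is the folklore $\frac12$-approximation for the maximum acyclic subgraph. Later papers give upper bounds~\cite{EGIT} and, in the witness model, lower bounds~\cite{HRR2} for partially sorted inputs, which we do not consider here.

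We use two earlier results, both subroutines of the algorithm. The median of $N$ numbers can be found in $O(N)$ time~\cite{BFPRT}. Given $N\ge 2$ points and a vertical line that meets their convex hull, an upper hull edge meeting that line (a \emph{bridge}) can be found in $O(N)$ time~\cite{KS}. Our goal is the following theorem of~\cite{HRR}.

\begin{restatable}{theorem}{main}\label{thm:main}
The Kirkpatrick-McQueen-Seidel algorithm is universally optimal among all comparison-based planar convex hull algorithms that output a hull list and a witness list.
\end{restatable}

\section{Deriving a universal lower bound}\label{sec:lower}

A \emph{cap} is the intersection of $P$ with an open halfplane. We obtain a lower bound from any sequence of families of disjoint caps whose sizes shrink geometrically.

\begin{definition}\label{def:system}
A \emph{cap system} is a sequence $\cC_0=\{P\},\cC_1,\cC_2,\dots$ in which each $\cC_j$ is a family of pairwise disjoint caps with at most $n/4^j$ points each. The \emph{level} $d(p)$ of a point $p\in P$ is the largest $j$ for which a cap of $\cC_j$ contains $p$; thus $4^{d(p)}\le n$. The \emph{weight} of the system is $D:=\sum_{p\in P}d(p)$.
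\end{definition}

\begin{theorem}\label{thm:lower}
If $P$ has a cap system of weight $D$, then $\universal(A,P)\ge (n+D)/15$ for every $A\in\cA$.
\end{theorem}

\begin{proof}
We encode each $I\in\bI_P$ for a decoder that knows $P$, the cap system, and the decision tree of $A$.

\emph{Choosing a direction.}
Run $A$ on $I$. For an internal cell $i$, consider the cap of $\cC_{d(I[i])}$ that contains $I[i]$. This cap also contains a corner of the witness of $I[i]$, because the complement of a halfplane is convex. Pick one such corner and call its cell the \emph{guide} of $i$. The guide is one of $a_i,b_i,c_i$, and it is different from $i$.

We scan the array either forwards or backwards. Call a cell \emph{cheap} if it is a hull cell or if its guide is scanned before it. Put $j_i:=d(I[i])$ if $i$ is cheap, and $j_i:=0$ otherwise. Every cell is cheap in at least one direction, so we can choose the direction such that $\sum_i j_i\ge D/2$.

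\emph{Encoding.}
Write down the path that $A$ follows in its decision tree, and one bit for the direction. Then, for each internal cell $i$ in scan order, write:
\begin{itemize}
\item the number $j_i$ in unary, in $j_i+1$ bits;
\item which of $a_i,b_i,c_i$ is the guide, in $2$ bits;
\item the left-to-right rank of $I[i]$ within its cap of $\cC_{j_i}$, in $\lceil\log n\rceil-2j_i$ bits.
\end{itemize}
Cell $i$ takes at most $\log n+4-j_i$ bits. This also holds for hull cells, which take no bits and have $j_i\le\log n$. The codeword of $I$ therefore has length at most
\begin{equation}\label{eq:length}
\rho(A,I)+1+n\log n+4n-D/2.
\end{equation}

\emph{Decoding.}
Follow the path to its leaf, which holds both output lists. Since $P$ is known, the hull list reveals the contents of all hull cells. Read the direction, and recover the internal cells in scan order. If $j_i=0$, the cap of $I[i]$ is $P$. Otherwise the guide of $i$ has already been recovered, and the cap of $I[i]$ is the unique cap of $\cC_{j_i}$ that contains the guide's point. In both cases the rank determines $I[i]$.

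\emph{Counting.}
The decoder recovers $I$ and stops exactly at the end of the codeword. So the $n!$ codewords form a prefix-free code, and one of them has length at least $\log n!\ge n\log n-\frac32n$. Comparing with~\eqref{eq:length} gives $D\le 2\universal(A,P)+12n$. The theorem follows since $n\le\universal(A,P)$.
\end{proof}

\section{Analysing the algorithm}\label{sec:upper}

We recall the algorithm, and then show that its subproblems at even depths form a cap system.

\paragraph{High-level overview.}
The algorithm finds the leftmost and rightmost points of $P$ and splits $P$ along the line through them. It makes one \emph{initial call} for the upper hull and a symmetric one for the lower hull, and it joins the two results into the hull list. These steps take $O(n)$ time outside the two calls. We describe the upper hull only.

For upper hull vertices $u,v$ of $P$ with $u$ left of $v$, let $C(u,v)$ be the cap of all points of $P$ strictly above the line $uv$. Put $C(u,u):=\emptyset$. A call receives $u$, $v$, and $S=\{u,v\}\cup C(u,v)$, and we refer to $C(u,v)$ as \emph{its cap}. It finds the bridge $st$ over the median of $S$, discards the points inside the quadrangle $ustv$, and recurses on the rest (Algorithm~\ref{alg:kms}). The quadrangle may degenerate, as we allow $s=u$ and $t=v$. By general position, each discarded point is interior to the triangle $ust$ or $utv$, which serves as its witness, as in~\cite{HRR}. Apart from recursion, a call takes $O(|S|)$ time.

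\begin{algorithm}[ht]
\caption{$\KMS(S,u,v)$, the Kirkpatrick-McQueen-Seidel algorithm~\cite{KS}.}\label{alg:kms}
\begin{algorithmic}[1]
\REQUIRE $u,v$ are upper hull vertices of $P$ and $S=\{u,v\}\cup C(u,v)$.
\STATE \textbf{if} $u=v$ \textbf{then} report $u$ as the next hull vertex and \textbf{return}
\STATE $m\gets$ a point of $S$ with median $x$-coordinate
\STATE $st\gets$ an upper hull edge of $S$ with $x(s)\le x(m)\le x(t)$
\STATE $S_1\gets\{u,s\}\cup(S\cap C(u,s))$ and $S_2\gets\{t,v\}\cup(S\cap C(t,v))$
\STATE $\KMS(S_1,u,s)$
\STATE $\KMS(S_2,t,v)$
\STATE give each point of $S\setminus(S_1\cup S_2)$ its witness, $ust$ or $utv$
\end{algorithmic}
\end{algorithm}

\subsection{A universal upper bound}

The following lemma shows that the recursive calls meet the precondition, and that their caps halve.

\begin{lemma}\label{lem:halve}
In a call with $u\ne v$, the points $s,t$ are upper hull vertices of $P$. The caps $C(u,s)$ and $C(t,v)$ are disjoint subsets of $C(u,v)$, each of size at most $|C(u,v)|/2$.
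\end{lemma}

\begin{proof}
The upper hull of $P$ is the graph of a concave function. So the cap above any of its chords lies strictly between the chord's endpoints in $x$-order, and it includes all upper hull vertices between them. In particular, the upper hull of $S$ is a part of that of $P$, which proves the first claim.

The segments $us$ and $tv$ lie on or above $uv$, so their caps are subsets of $C(u,v)$. The first cap lies left of $m$ and the second lies right of $m$, so they are disjoint. At most $|S|/2$ points of $S$ lie strictly left of $m$, and if $s\neq u$ then $u$ is one of them. Hence $|C(u,s)|\le|S|/2-1=|C(u,v)|/2$. The bound for $C(t,v)$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $I\in\bI_P$, there is a cap system of $P$ whose weight $D$ satisfies $\rho(\KMS,I)=O(n+D)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Give the two initial calls depth $0$. Their caps are disjoint, so by Lemma~\ref{lem:halve} the caps at depth $h$ are pairwise disjoint and have at most $n/2^h$ points each. We thus obtain a cap system by letting $\cC_j$, for $j\ge1$, consist of the caps at depth $2j$.

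A call with an empty cap takes constant time including its recursion, which we charge to its caller. Any other call takes time linear in the size of its cap, excluding recursion. The running time is therefore linear in $n$ plus the total size of the caps of all calls. A point $p$ lies in at most one cap per depth. It lies in none at depth $2d(p)+2$, and hence in none at any greater depth. So the total size is at most $\sum_{p\in P}(2d(p)+2)=2D+2n$.
\end{proof}

\section{Concluding Universal Optimality}\label{sec:final}

The bounds of Sections~\ref{sec:lower} and~\ref{sec:upper} involve the same quantity, so they combine directly.

\main*

\begin{proof}
Fix $P$ and $A\in\cA$. Let $I\in\bI_P$ be a slowest input for $\KMS$, and let $D$ be the weight of the cap system that Theorem~\ref{thm:upper} provides for $I$. By Theorem~\ref{thm:lower},
\[
\universal(\KMS,P)=O(n+D)=O(\universal(A,P)).\qedhere
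\]
\end{proof}

\paragraph{Random input order.}
A prefix-free code with $n!$ words even has \emph{average} length at least $\log n!$~\cite{Shannon}. Averaging~\eqref{eq:length} therefore proves Theorem~\ref{thm:lower} with $\universal(A,P)$ replaced by the mean of $\rho(A,I)$ over $I\in\bI_P$. So the running time of $\KMS$ on its worst order is at most a constant times that of any $A\in\cA$ on a random order. This is the analogue, in the witness model, of the random-order optimality in~\cite{ABC}.

\end{document}
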